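\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\k{{\bf k}}
\def\v{{\bf v}}
\def\P{\mathcal{P}}
\def\B{\tilde{\mathfrak{B}}}
\def\X{\mathsf{X}}
\def\Y{\mathsf{Y}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\val{\operatorname{val}}
\def\ord{\operatorname{ord}}
\def\SL{\operatorname{SL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{DEFIN}{Definition}
\newtheorem*{REM}{Remark}
\newtheorem*{QUESTION}{Question}

\begin{document}
\title{Toric principal bundles, Kac--Moody groups and twin buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
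Kaveh and Manon classified framed toric principal bundles under a reductive group by piecewise linear maps to the cone over its Tits building. We extend this to all minimal Kac--Moody groups, over an algebraically closed field of any characteristic. Up to refinement of the fan, the bundles correspond to piecewise linear maps to an enlargement of the twin building. No refinement is needed when the rays go to the twin building itself. The theorem of Kaveh and Manon holds unchanged, for all fans and all bundles, if and only if every component of the Cartan matrix is of finite or affine type.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper classifies torus equivariant principal bundles on toric varieties (\emph{toric} principal bundles) whose structure group is a Kac--Moody group. For a reductive group $G$, Kaveh and Manon \cite[Theorem 2.2]{KM} proved that framed toric principal $G$-bundles correspond to integral piecewise linear maps from the fan to the cone over the Tits building of $G$. We extend their theorem from Cartan matrices to arbitrary generalized Cartan matrices, symmetrizable or not, and we find exactly the groups for which its statement needs no change.

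The subject began with the classifications of toric vector bundles by Kaneyama \cite{Kan} and Klyachko \cite{Kl}. Biswas, Dey and Poddar \cite{BDP1,BDP2} treated principal bundles by cocycles and by filtered algebras. The approach of \cite{KM} has since been applied to moduli \cite{HK}, and extended to toric Deligne--Mumford stacks \cite{AGP} and, for vector bundles, to toric schemes over a discrete valuation ring \cite{KMT}. Wedhorn's lifting theorem \cite{We} supplies the local equivariant triviality needed in \cite{KM} for every smooth affine group. The structure groups in these results are finite dimensional. Torsors under Kac--Moody groups appear in the work of Bouthier and Vasserot \cite{BV} on the affine Grassmannian, but we know of no earlier classification of toric ones.

The difficulty is to trivialize a bundle equivariantly over an affine chart. For algebraic groups one uses a slice theorem or smoothness. These tools need finite dimension, and for Kac--Moody groups the conclusion can be false. We use the building in their place. Given equivariant reductions to a positive and to a negative Borel subgroup, we move one of them along a gallery until the two are opposite, and this gives a reduction to the maximal torus. It then remains to decide when the two reductions exist.

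Let $\k$ be an algebraically closed field and let $G$ be a minimal Kac--Moody group over $\k$ (Section \ref{sec-KM}). Let $H$ be its standard torus, $\Y$ the cocharacter lattice of $H$, and $\T\subset\Y_\R$ the Tits cone. The cones $\B^+(G)$ and $\B^-(G)$ over the two halves of the twin building are the unions of the translates $c\cdot\T$ and $c\cdot(-\T)$, for $c\in G(\k)$. The union of the whole vector spaces $c\cdot\Y_\R$ is a space $\B(G)$, defined in Section \ref{sec-building}. Its lattice points are the one-parameter subgroups of $G$ modulo the equivalence relation of \cite{KM}. The groups of finite type are the connected reductive groups, and for them the three spaces coincide with the one in \cite{KM}.

Let $X_\Sigma$ be a toric variety with torus $T$, and fix a point $x_0$ in its open orbit. A \emph{frame} of a toric principal bundle is a point in the fiber over $x_0$.

\begin{DEFIN}
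A map $\Phi:|\Sigma|\to\B(G)$ is \emph{linear} on a cone $\sigma$ if there are $c\in G(\k)$ and a homomorphism $\phi:T\to H$ with $\Phi(\nu)=c\cdot\phi(\nu)$ for all $\nu\in\sigma$. It is an \emph{integral piecewise linear map with respect to $\Sigma$} if it is linear on every cone of $\Sigma$.
\end{DEFIN}

\begin{THM}[Main theorem]\label{th-1}
Let $G$ be any minimal Kac--Moody group. A framed toric principal $G$-bundle $\P$ on $X_\Sigma$ has an associated map $\Phi_\P:|\Sigma|\to\B(G)$, which is integral piecewise linear with respect to a refinement of $\Sigma$ and determines $\P$ up to isomorphism. The locally equivariantly trivial bundles correspond bijectively to the integral piecewise linear maps with respect to $\Sigma$. Thus, if bundles are identified with their pullbacks, the bundles on refinements of $\Sigma$ correspond bijectively to the integral piecewise linear maps on refinements of $\Sigma$.

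If $f:G\to G'$ is a homomorphism of Kac--Moody group functors, a morphism of framed bundles $\P\to\P'$ equivariant for $f$ exists if and only if $\Phi_{\P'}=\hat f\circ\Phi_\P$ on lattice points. Here $\hat f$ is the map induced on one-parameter subgroups.
\end{THM}

For a ray $\rho$ of $\Sigma$, the primitive cocharacter $\v_\rho$ acts on the fibers over the corresponding orbit through a one-parameter subgroup of $G$, defined up to conjugacy. We call $\P$ \emph{admissible} if each of these is conjugate to a dominant or an antidominant cocharacter, and \emph{positive} if each is conjugate to a dominant one. For reductive $G$ every bundle is positive, so the next theorem contains the classification of Kaveh and Manon for connected reductive groups.

\begin{THM}[Main theorem, twin building version]\label{th-2}
For every $G$ and $\Sigma$, the isomorphism classes of admissible framed toric principal $G$-bundles on $X_\Sigma$ correspond bijectively to the integral piecewise linear maps with respect to $\Sigma$ that send each ray into $\B^+(G)\cup\B^-(G)$. The positive bundles correspond to the integral piecewise linear maps $|\Sigma|\to\B^+(G)$.
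\end{THM}

One would like to dispense with both refinement and admissibility. The third theorem says exactly when this is possible.

\begin{THM}\label{th-3}
The following are equivalent.
\begin{itemize}
\item[(a)] For every fan $\Sigma$, the map $\P\mapsto\Phi_\P$ is a bijection from the isomorphism classes of all framed toric principal $G$-bundles on $X_\Sigma$ to the integral piecewise linear maps $|\Sigma|\to\B(G)$ with respect to $\Sigma$.
\item[(b)] Every indecomposable component of the Cartan matrix of $G$ is of finite or affine type.
\end{itemize}
If {\rm (b)} fails, some affine space carries a toric principal $G$-bundle that is trivial but not equivariantly trivial.
\end{THM}

So the classification holds without restriction for the affine extensions of polynomial loop groups, twisted or not. The counterexample is explicit. For the simply connected group with Cartan matrix $\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$ its base is $\mathbb{A}^2$. We leave one point open.

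\begin{QUESTION}
In indefinite type, which maps that are piecewise linear only on a proper refinement of $\Sigma$ come from bundles on $X_\Sigma$ itself?
\end{QUESTION}

\noindent{\bf Two applications.}
The fan of $\mathbb{A}^1$ has no proper refinement. Hence Theorem \ref{th-1} shows that the cosets in $G(\k[t])\backslash G(\k[t^{\pm1}])$ fixed by loop rotation are exactly those of the elements $\lambda(t)c$, with $\lambda\in\Y$ and $c\in G(\k)$. Next, by the Bruhat and Birkhoff decompositions, any two points of $\B^+(G)\cup\B^-(G)$ lie in one space $c\cdot\Y_\R$. Hence every admissible toric bundle on $\mathbb{P}^1$ reduces equivariantly to $H$.

\begin{REM}
The use of prevaluations and the gluing of trivial bundles (Lemma \ref{lem-glue}) follow \cite{KM}. Section \ref{sec-prelim} is essentially known, and its proofs are included to cover our generality. For the Iwasawa decomposition and for $G$ over rings see \cite{GR,Ro,BV}. Lemma \ref{lem-polytope} and the conjugacy of tori go back to Peterson and Kac \cite{PK}. The idea of looking for a trivial family that is not equivariantly trivial comes from Asanuma's non-linearizable torus actions \cite{As}, whose construction is different.
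\end{REM}

\noindent{\bf Notation.}
\begin{itemize}
\item $M$ and $N$ are the character and cocharacter lattices of $T$, and $\chi^m$ is the monomial of $m\in M$. Cones in $N_\R$ are rational, polyhedral and strictly convex.
\item A homomorphism $\phi:T\to H$ is also viewed as a linear map $N_\R\to\Y_\R$ and as an element of $H(\k[T])$. For a character $\mu$ of $H$ we write $\mu\phi\in M$ for the composition.
\item All rings are $\k$-algebras. The valuation of a vector is the least valuation of its coordinates in a basis defined over $\k$.
\item Each statement below has a \emph{mirror image}, with the same proof, in which positive and negative roots are exchanged.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}
\subsection{Preliminaries on Kac--Moody groups}\label{sec-KM}
Fix dual lattices $\X,\Y$ and finite linearly independent families $(\alpha_i)_{i\in I}$ in $\X$ and $(\alpha_i^\vee)_{i\in I}$ in $\Y$, such that $(\alpha_j(\alpha_i^\vee))$ is a generalized Cartan matrix. Let $H$ be the torus with character lattice $\X$, let $W=\langle s_i\rangle$ be the Weyl group, and put $Q_+=\sum_i\Z_{\ge0}\alpha_i$. The dominant weights form a finitely generated monoid $\X_+$, which generates $\X$. Let $C\subset\Y_\R$ be the closed dominant chamber. The Tits cone $\T=W\cdot C$ is convex \cite[Proposition 3.12]{Kac}.

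Tits \cite{Ti} attaches to these data a group $G(K)\supset H(K)$ for each field $K$. We use the following standard facts; see \cite{Ti}, \cite[Chapters 6 and 8]{AB}, \cite[Chapter 7]{Ma} and \cite[Sections 2 and 3]{Ro}.

\smallskip
(K1) Each real root $\gamma$ has a root homomorphism $x_\gamma:K\to G(K)$. The maps $x_{\pm\gamma}$ and $\gamma^\vee$ come, up to signs, from a homomorphism $\SL_2(K)\to G(K)$. We have $hx_\gamma(a)h^{-1}=x_\gamma(\gamma(h)a)$ for $h\in H(K)$. Each $w\in W$ has a lift $\dot w\in G(\k)$ that conjugates $x_\gamma(a)$ to $x_{w\gamma}(\pm a)$.

(K2) Let $U^\pm$ be generated by the root subgroups of sign $\pm$. Put $B^\pm=HU^\pm$ and $U^w=\dot wU^+\dot w^{-1}$. Over each field, $B^+\cap B^-=H$ and
\begin{gather*}
G=\bigsqcup_w B^+wB^+=\bigsqcup_w B^-wB^+,\qquad U^+=x_{\alpha_i}(K)\ltimes(U^+\cap U^{s_i}),\\
B^+wB^-s_iB^-=B^+ws_iB^-\quad\text{if }\ell(ws_i)<\ell(w).
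\end{gather*}

(K3) In the enveloping algebra of the complex Kac--Moody algebra defined by the Serre relations, let $\U^\pm$ be the ring generated by the divided powers $e_{\pm\alpha_i}^{(n)}$. It contains $e_\gamma^{(n)}$ for every real root $\gamma$ of that sign. For $\omega\in\X_+$ let $v_\omega$ generate the maximal integrable module of highest weight $\omega$, and put $V^\omega=\U^-v_\omega\otimes\k$. Its set of weights is $W$-stable and lies in $\omega-Q_+$. Define the lowest weight module $V^{-\omega}=\U^+v_{-\omega}\otimes\k$ likewise. Let $V$ be the direct sum of all the $V^{\pm\omega}$, and put $V_A=V\otimes_\k A$. Then $G(K)$ acts faithfully on $V_K$, with $H$ acting through the weights and $x_\gamma(a)=\sum_n a^ne_\gamma^{(n)}$.
\smallskip

We record two consequences. First, $u\in U^+(K)$ acts by a formal sum $\sum_{\theta\in Q_+}u_\theta$, with $u_\theta\in\U^+_\theta\otimes K$ and $u_0=1$. If all $\omega(\alpha_i^\vee)$ are at least the height of $\theta$, then $\U^+_\theta\otimes\k$ maps isomorphically onto the corresponding weight space of $V^{-\omega}$. So the $u_\theta$ can be read off from the vectors $uv_{-\omega}$. Second, if $g\in B^-wB^+$, the weights of $gv_\omega$ lie in $w\omega-Q_+$. Therefore
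\begin{equation}\label{eq-cell}
g\in U^-B^+\iff\text{the $v_\omega$-coefficient of $gv_\omega$ is nonzero for all }\omega\in\X_+.
\end{equation}

Let $\gamma=w\alpha_i$. The \emph{$\gamma$-coordinate} of $u\in U^w$ is the element $a\in K$ with $u\in x_\gamma(a)(U^w\cap U^{ws_i})$. It is additive in $u$. For $F\subset W$ put $U^F=\bigcap_{w\in F}U^w$.

\begin{lemma}\label{lem-gallery}
Let $w\in F$ and $\gamma=w\alpha_i$, and let $u\in U^F$ have $\gamma$-coordinate $a$. The part of $u$ that shifts weights by $n\gamma$ is $a^ne_\gamma^{(n)}$. In particular $a$ is a matrix entry of $u$. If $a=0$ then $u\in U^{F\cup\{ws_i\}}$. If $0\neq a=a'+a''$ then $x_\gamma(-a')\,u\,x_\gamma(-a'')\in U^{F\cup\{ws_i\}}$.
\end{lemma}
\begin{proof}
An element of $U^{w'}$ is the identity plus operators that shift weights by nonzero elements of $w'Q_+$. The root $\gamma$ spans an extreme ray of $wQ_+$, and no positive multiple of it lies in $ws_iQ_+$. This gives the first claim. If $a\ne0$, it follows that $\gamma\in w'Q_+$ for all $w'\in F$, so $x_\gamma(K)\subset U^F$. The last element in the statement therefore lies in $U^F$, and its $\gamma$-coordinate is zero.
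\end{proof}

For a domain $A$ with fraction field $K$ we put
$$G(A)=\{g\in G(K)\mid gV_A=V_A\}.$$
In finite type these are the usual $A$-points. Part (b) below shows that regularity is tested on highest and lowest weight vectors, as in the definition of the complex ind-group in \cite[Section 7.3]{Ku}.

\begin{lemma}\label{lem-points}
\begin{itemize}
\item[(a)] Let $R$ be a valuation ring with fraction field $K$, and let $E(R)$ be generated by $H(R)$ and the $x_\gamma(R)$. Then $G(K)=E(R)B^\pm(K)$. Hence $\val(gv_{\omega})$ and $\val(gv_{-\omega})$ are additive in $\omega$.
\item[(b)] Let $A$ be normal. Then $g\in G(K)$ lies in $G(A)$ as soon as $gv_{\pm\omega}\in V_A$ for all $\omega$ in a generating set of $\X_+$.
\item[(c)] A homomorphism of domains $A\to A_1$, applied to matrix entries, maps $G(A)$ to $G(A_1)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $B^+\dot s_i\subset x_{\alpha_i}(K)\dot s_iB^+\subset E(R)B^+$, since $\SL_2(R)$ is transitive on $\mathbb{P}^1(K)$. So $E(R)B^+$ is stable under right multiplication by $B^+$ and the $\dot s_i$, which generate $G(K)$.

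(b) As $A$ is an intersection of valuation rings, assume $A=R$. By (a) the hypothesis holds for all $\omega$, and we may take $g=uh$ with $u\in U^+(K)$ and $h\in H(K)$. The coefficients of $v_{\pm\omega}$ in $gv_{\pm\omega}$ are $\omega(h)^{\pm1}$, so $h\in H(R)$. Then all $uv_{-\omega}$ are integral. Hence so are all $u_\theta$, and so are the terms of the inverse series.

(c) Let $\mathfrak p$ be the kernel and $\kappa$ its residue field. Choose a valuation ring $R$ of $K$ dominating $A_{\mathfrak p}$, with residue field $\kappa'\supset\kappa$. We first show that the reduction of any $g\in G(R)$ lies in $G(\kappa')$. This is clear on $E(R)$, so by the proof of (b) we may take $g=u\in U^+(K)$. The mirror image gives $u\in eU^-(K)$ with $e\in E(R)$. Then $\bar ev_{-\omega}=\bar uv_{-\omega}$ for all $\omega$. By the mirror image of \eqref{eq-cell}, these vectors equal $u'v_{-\omega}$ for one element $u'\in U^+(\kappa')$. Hence $\bar u=u'$.

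It remains to show that $g\in G(\kappa')$ lies in $G(\kappa)$ if its entries lie in $\kappa$. Write $g\in u\dot wB^+$ with $u\in U^+$. If $w\neq1$, choose $i$ with $w^{-1}\alpha_i<0$, and let $a$ be the $\alpha_i$-coordinate of $u$. For regular $\omega$, the components of $g\dot w^{-1}v_{-\omega}$ of weights $-\omega$ and $-\omega+\alpha_i$ are $bv_{-\omega}$ and $ab\,e_{\alpha_i}v_{-\omega}$, with $b\ne0$. So $a\in\kappa$, and $\dot s_i^{-1}x_{\alpha_i}(-a)g\in B^+s_iwB^+$. By induction $g\in G(\kappa)B^+(\kappa')$, and we may assume $g\in B^+(\kappa')$. The mirror image gives $g\in g_1B^-(\kappa')$ with $g_1\in G(\kappa)$. By the Birkhoff decomposition we can take $g_1\in U^+(\kappa)$. Then $g_1^{-1}g$ lies in $H(\kappa')$, and hence in $H(\kappa)$.
\end{proof}

\subsection{Twin buildings and prevaluations}\label{sec-building}
For $\lambda\in\Y_\R$ and $0\ne v\in V$ put
$$\ord_\lambda(v)=\min\{\mu(\lambda)\mid v\text{ has a nonzero component of weight }\mu\}.$$
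We identify $\lambda$ with the prevaluation $\ord_\lambda$. The group $G(\k)$ acts on prevaluations by $(c\cdot\xi)(v)=\xi(c^{-1}v)$. Note that $\dot w\cdot\lambda=w\lambda$, and that $x_\gamma(\k)$ fixes $\lambda$ if $\gamma(\lambda)\ge0$.

\begin{definition}
We put $\B(G)=G(\k)\cdot\Y_\R$ and $\B^\pm(G)=G(\k)\cdot(\pm C)$. The \emph{lattice points} are the elements of $G(\k)\cdot\Y$.
\end{definition}

\begin{lemma}\label{lem-positive}
Let $\xi\in G(\k)\cdot\lambda_0$ with $\lambda_0\in C$. There is a unique $\lambda\in\Y_\R$ with $\xi(v_\omega)=\omega(\lambda)$ for all $\omega\in\X_+$. It lies in $W\lambda_0$, and if $\lambda\in C$ then $\xi=\lambda$. In particular $\Y_\R\cap G(\k)\cdot\lambda_0=W\lambda_0$.
\end{lemma}
\begin{proof}
The group $B^+(\k)$ fixes $C$ pointwise and preserves the lines $\k v_\omega$. By the Bruhat decomposition $\xi=b\cdot w\lambda_0$ with $b\in B^+(\k)$. Then $\lambda=w\lambda_0$.
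\end{proof}

The stabilizer of $\lambda_0$ is thus the parabolic subgroup $B^+W_{\lambda_0}B^+$. So $\B^\pm(G)$ are the usual conical realizations of the halves of the twin building.

\begin{lemma}\label{lem-glue}
Let $c,c'\in G(\k)$, let $\phi,\phi':T\to H$ be homomorphisms, and let $\tau\subset N_\R$ be a cone. Then $\phi c^{-1}c'\phi'^{-1}\in G(\k[X_\tau])$ if and only if $c\cdot\phi(\nu)=c'\cdot\phi'(\nu)$ for all $\nu\in\tau$. It is enough to check this on the rays of $\tau$.
\end{lemma}
\begin{proof}
The entries of $\phi c^{-1}c'\phi'^{-1}$ are regular on $X_\tau$ exactly when $\mu\phi-\mu'\phi'\ge0$ on $\tau$ for each nonzero entry of $c^{-1}c'$ from weight $\mu'$ to weight $\mu$. At a given $\nu$, these inequalities say that $c\cdot\phi(\nu)\ge c'\cdot\phi'(\nu)$ as functions on $V$. Apply the same to the inverse.
\end{proof}

\begin{lemma}\label{lem-polytope}
Let $c\in G(\k)$. There is a finite set $S$ of real roots such that, for every $\omega\in\X_+$, the convex hull of the weights of $cv_{-\omega}$ has vertices in $-W\omega$ and edges parallel to elements of $S$.
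\end{lemma}
\begin{proof}
For $\Omega\subset\Y_\R$ let $G_\Omega$ be its pointwise stabilizer. We claim that finitely many real root hyperplanes cut $\Y_\R$ into cones $\Omega$, for each of which $c\in G_\Omega\dot wB^-$ for some $w$. The claim is preserved by right multiplication by $B^-$. For $\dot s_i$, the set $G_\Omega\dot wB^-\dot s_i$ lies in $G_\Omega L\dot wB^-$, where $L$ is the image of $\SL_2(\k)$ for $\gamma=w\alpha_i$. Cut $\Omega$ by $\gamma$. On each half $\Omega'$ one of $x_{\pm\gamma}(\k)$ lies in $G_{\Omega'}$, so $L\dot w\subset G_{\Omega'}\{\dot w,\dot w\dot s_i\}B^-$. This proves the claim. It gives $\ord_\lambda(cv_{-\omega})=-w\omega(\lambda)$ on $\Omega$. So the arrangement refines the normal fan of the convex hull, and the lemma follows.
\end{proof}

\section{Toric principal bundles and piecewise linear maps}\label{sec-bundles}
A principal $G$-bundle on a normal variety is an \'etale locally trivial right torsor under the functor $A\mapsto G(A)$. Pullbacks exist by Lemma \ref{lem-points}(c). A \emph{toric} principal bundle is a principal bundle on $X_\Sigma$ with a $T$-linearization. A frame $p_0$ gives an invariant section $s_0(t\cdot x_0)=t\cdot p_0$ over the open orbit, which we identify with $T$.

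The \emph{gauge} of an \'etale local section $s$ is the element $g$ defined over the open orbit by $s_0=sg$. In the trivialization $s$, the torus acts through the cocycle $g(tx)g(x)^{-1}$, which is therefore regular. Two framed bundles are isomorphic if and only if $g'g^{-1}$ is regular for all local gauges $g$ of one and $g'$ of the other.

\begin{definition}
A framed toric principal bundle is \emph{equivariantly trivial} over $X_\sigma$ if it has a section there with gauge $\phi c^{-1}$, where $\phi:T\to H$ and $c\in G(\k)$. In this trivialization $t$ acts on $G$ by $\phi(t)$. The bundle is \emph{locally equivariantly trivial} if this holds for all $\sigma\in\Sigma$.
\end{definition}

We will see that every homomorphism $T\to G$ is conjugate into $H$. So this agrees with the notion in \cite{KM}.

We now fix the local setting. If $\sigma$ is not of full dimension, then $X_\sigma$ is the product of a torus and a smaller affine toric variety, and a toric bundle is pulled back from the latter. In local questions we therefore assume that $\sigma$ has full dimension.

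Let $A=A_\sigma=\k[[\sigma^\vee\cap M]]$ be the completed local ring at the fixed point $x_\sigma$. It is a normal domain, and a bar denotes evaluation at $x_\sigma$. Let $A'$ be obtained by inverting the monomials, and let $K$ be the fraction field. Elements of $A'$ are series supported in a translate of $\sigma^\vee$. For $\nu\in\sigma$, the least value of $\nu$ on the support defines a valuation $\val_\nu$. On a fixed nonzero series it is the minimum of finitely many integral linear functions of $\nu$, by Dickson's lemma. If $R_\rho\subset K$ denotes the valuation ring of $\val_{\v_\rho}$, then $A=A'\cap\bigcap_\rho R_\rho$.

A gauge near $x_\sigma$ gives an element $g\in G(A')$ with
\begin{equation}\label{eq-inv}
(t^*g)g^{-1}\in G(A)\qquad\text{for all }t\in T(\k).
\end{equation}
This condition survives multiplication of $g$ by $G(A)$ on the left, and by $G(\k)$ on the right. The latter is a change of frame. For a subcone $\tau$ of full dimension, $A_\sigma\subset A_\tau$, and $g$ also serves for the pullback to $X_\tau$.

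\begin{definition}
An element $c\in G(\k)$ is \emph{$+$adapted} on $\sigma$ if $\nu\mapsto\val_\nu(gcv_{\omega})$ is linear on $\sigma$ for every $\omega\in\X_+$. It is \emph{$-$adapted} if the same holds with $v_{-\omega}$.
\end{definition}

By Lemma \ref{lem-points}(a), only finitely many $\omega$ need to be tested. Hence, for any given $c$, the cone $\sigma$ has a finite subdivision such that $c$ is both $+$adapted and $-$adapted on each maximal cone.

\begin{lemma}\label{lem-adapted}
If $c$ is $+$adapted, then $gc\in G(A)\,U^+(K)\,\phi$ for some $\phi:T\to H$.
\end{lemma}
\begin{proof}
Linearity means that for each $\omega$ there is $m_\omega\in M$ such that $y_\omega=\chi^{-m_\omega}gcv_\omega$ lies in $V_A$ and $\bar y_\omega\ne0$. Take $\nu$ in the interior of $\sigma$ with rationally independent coordinates. The valuation ring $R$ of $\val_\nu$ dominates $A$ and has residue field $\k$. Write $gc\in eB^+(K)$ with $e\in E(R)$. Then $\bar y_\omega\in\k^*\bar ev_\omega$.

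After replacing $g$ by $\bar e^{-1}g$, the $v_\omega$-coefficient of $y_\omega$ is a unit of $A$. By \eqref{eq-cell}, $gc=u^-u^+h$ with $u^\pm\in U^\pm(K)$ and $h\in H(K)$. We get $\omega(h)\in\chi^{m_\omega}A^*$ and $u^-v_\omega\in V_A$. So $h\in H(A)\phi$ for some $\phi$, and $u^-\in G(A)$ by Lemma \ref{lem-points}(b).
\end{proof}

\begin{lemma}\label{lem-step}
Suppose $g=u\phi$ satisfies \eqref{eq-inv}, with $u\in U^w(K)$. Let $\gamma=w\alpha_i$, let $a\in A'$ be the $\gamma$-coordinate of $u$, and let $a_1\in\k$ be the coefficient of $\chi^{\gamma\phi}$ in $a$. Then $a_0=a-a_1\chi^{\gamma\phi}$ lies in $A$, and
$$x_\gamma(-a_0)\,g\,x_\gamma(-a_1)=u'\phi,\qquad u'=x_\gamma(-a_0)\,u\,x_\gamma(-a_1\chi^{\gamma\phi})\in U^w\cap U^{ws_i}.$$
\end{lemma}
\begin{proof}
By \eqref{eq-inv}, $(t^*u)\,\phi(t)u^{-1}\phi(t)^{-1}$ lies in $G(A)$. So its $\gamma$-coordinate $t^*a-\chi^{\gamma\phi}(t)a$ lies in $A$ for all $t$. Hence every exponent of $a$ other than $\gamma\phi$ lies in $\sigma^\vee$. Finally, $u'$ has $\gamma$-coordinate zero.
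\end{proof}

The next proposition takes the place of the slice theorem.

\begin{proposition}\label{prop-key}
Suppose that $c_+$ is $+$adapted and $c_-$ is $-$adapted on $\sigma$. Then the bundle is equivariantly trivial over $X_\sigma$. It has a gauge $\phi c^{-1}$ with $c\in c_+U^+(\k)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-adapted} write $gc_\pm=g_\pm u_\pm\phi_\pm$, with $g_\pm\in G(A)$ and $u_\pm\in U^\pm(K)$. Put $z=g_+^{-1}g_-$, and let $\bar z\in B^+wB^-$.

Suppose $w\ne1$, and choose $i$ with $\ell(ws_i)<\ell(w)$. Apply the mirror image of Lemma \ref{lem-step} to $u_-\phi_-$ and $\gamma=-\alpha_i$. It gives
$$g\,c_-x_\gamma(-a_1)\dot s_i=g_-x_\gamma(a_0)\dot s_i\cdot(\dot s_i^{-1}u'\dot s_i)\cdot(s_i\phi_-),\qquad \dot s_i^{-1}u'\dot s_i\in U^-(K).$$
So we may replace $c_-$ by $c_-x_\gamma(-a_1)\dot s_i$ and $g_-$ by $g_-x_\gamma(a_0)\dot s_i$. By (K2) this replaces $w$ by $ws_i$. After finitely many steps $w=1$.

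Now the $v_{-\omega}$-coefficient of $zv_{-\omega}$ is a unit of $A$. Since $z=u_+\phi_+c_+^{-1}c_-\phi_-^{-1}u_-^{-1}$, it equals $\chi^{\omega\phi_--\omega\phi_+}$ times the same coefficient for $c_+^{-1}c_-$. Hence $\phi_+=\phi_-=:\phi$ and $c_+^{-1}c_-\in U^+(\k)B^-(\k)$. Choose $c\in c_+U^+(\k)\cap c_-B^-(\k)$. Then $gc\phi^{-1}v_{\pm\omega}\in\k^*g_\pm v_{\pm\omega}\subset V_A$, so $gc\phi^{-1}\in G(A)$.

By Lemma \ref{lem-points}(b) and faithful flatness of completion, the section $s_0c\phi^{-1}$ is regular near $x_\sigma$. The torus changes this section only by constant elements of $H$. Its locus of regularity is thus a $T$-stable neighborhood of $x_\sigma$, which must be $X_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-1}]
{\bf Step 1:} We construct $\Phi_\P$. Subdivide each cone so that $1$ becomes adapted for both signs, and choose a fan $\Sigma'$ refining all these subdivisions. By Proposition \ref{prop-key}, the pullback of $\P$ has a gauge $\phi_\tau c_\tau^{-1}$ over $X_\tau$ for each $\tau\in\Sigma'$. Put $\Phi_\P=c_\tau\cdot\phi_\tau$ on $\tau$. By Lemma \ref{lem-glue} these maps glue. The same lemma shows that the result is independent of the choices and compatible with pullback to subcones and refinements.

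In the local setting, for $\tau$ of full dimension, we have $g=g_1\phi_\tau c_\tau^{-1}$ with $g_1\in G(A_\tau)$. This gives two formulas:
\begin{gather}
\Phi_\P(\nu)(v)=\val_\nu(gv)\qquad(\nu\in\sigma,\ v\in V),\label{eq-Phi}\\
\iota(t):=\overline{(t^*g)g^{-1}}=\bar g_1\,\phi_\tau(t)\,\bar g_1^{-1}.\label{eq-iota}
\end{gather}

{\bf Step 2:} Suppose $\Phi_\P=\Phi_{\P'}$. Rays are not subdivided, so both bundles are equivariantly trivial over each $X_\rho$. By Lemma \ref{lem-glue}, the quotients $g'g^{-1}$ of their gauges are regular in codimension one. By normality they are regular, so $\P\cong\P'$.

{\bf Step 3:} Suppose $\Phi=c_\sigma\cdot\phi_\sigma$ on each $\sigma\in\Sigma$. By Lemma \ref{lem-glue}, the trivial bundles on the $X_\sigma$ with gauges $\phi_\sigma c_\sigma^{-1}$ glue to a locally equivariantly trivial framed bundle with map $\Phi$. With Step 2 this gives both bijections. It also shows that $\P$ is equivariantly trivial over $X_\sigma$ exactly when $\Phi_\P$ is linear on $\sigma$.

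{\bf Step 4:} A homomorphism $\psi:T\to G$ is the gauge of a toric structure on the trivial bundle over any $X_\sigma$, and for it $\iota=\psi$. By \eqref{eq-iota}, $\psi$ is conjugate into $H$. So Lemma \ref{lem-glue} shows that $c\lambda c^{-1}\mapsto c\cdot\lambda$ identifies the lattice points with all one-parameter subgroups, modulo the relation that $\psi\psi'^{-1}$ is regular at $0$. Thus $\hat f$ is well defined. The induced bundle $f_*\P$ has gauges $f(g)$, so its map is $\hat f\circ\Phi_\P$ on lattice points. A morphism $\P\to\P'$ equivariant for $f$ is an isomorphism $f_*\P\to\P'$. Step 2, which used only the values at the $\v_\rho$, finishes the proof.
\end{proof}

\section{Equivariant triviality and twin buildings}\label{sec-trivial}
\begin{theorem}\label{th-local}
Let $\P$ be a framed toric principal $G$-bundle on $X_\sigma$, and put $\Phi=\Phi_\P$. Then $\P$ is equivariantly trivial in each of the following cases.
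\begin{itemize}
\item[(a)] $\Phi(\v_\rho)\in\B^+(G)\cup\B^-(G)$ for every ray $\rho$ of $\sigma$.
\item[(b)] Every component of the Cartan matrix is of finite or affine type.
\end{itemize}
\end{theorem}

If $\phi c^{-1}$ is a gauge over $X_\rho$, then $\v_\rho$ acts on the fibers over the closed orbit by $\phi(\v_\rho)$. So (a) is admissibility. Theorem \ref{th-2} therefore follows from (a), Theorem \ref{th-1} and the convexity of $\T$. Likewise (b) gives the implication (b)$\Rightarrow$(a) of Theorem \ref{th-3}.

We keep the local setting of Section \ref{sec-bundles}. By \eqref{eq-Phi}, being adapted depends only on $\Phi$, and it passes to subcones of any dimension. A \emph{cell} is a subcone $\tau\subset\sigma$ of full dimension together with an expression $\Phi=c\cdot\phi$ on $\tau$. Finitely many cells cover $\sigma$. By \eqref{eq-iota}, their homomorphisms $\phi$ are all conjugate to $\iota$. Hence, for any $\phi:T\to H$ conjugate to $\iota$,
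\begin{equation}\label{eq-type}
\Phi(\nu)\in G(\k)\cdot\phi(\nu)\qquad\text{for all }\nu\in\sigma.
\end{equation}

\begin{lemma}\label{lem-terms}
Let $v\in V$, and expand $g^{-1}v=\sum_{m}\chi^{-m}v^{(m)}$ with $v^{(m)}\in V$. Then $\chi^{-m}gv^{(m)}\in V_A$. If $v\neq0$ has weight $m$ under $\iota$, then $\Phi(\nu)(v^{(m)})=\langle m,\nu\rangle$ for all $\nu\in\sigma$.
\end{lemma}
\begin{proof}
By \eqref{eq-inv}, the vector
$$g\,(t^*g)^{-1}v=\sum_m\chi^{-m}(t)\,\chi^{-m}gv^{(m)}$$
lies in $V_A$ and has constant term $\iota(t)^{-1}v$. The $v^{(m)}$ span a finite dimensional space, so only finitely many summands contribute to each monomial. By linear independence of characters, each summand lies in $V_A$. If $\iota(t)v=\chi^m(t)v$, then $\chi^{-m}gv^{(m)}$ has constant term $v$. Now use \eqref{eq-Phi}.
\end{proof}

\begin{lemma}\label{lem-exist}
Suppose that some cell $(\tau,c,\phi)$ has an interior point $\nu$ with $\phi(\nu)$ in the closure of $\T$. Then there is an element that is $+$adapted on all of $\sigma$.
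\end{lemma}
\begin{proof}
Multiplying $g$ by constants on both sides, we may assume $g=z^{-1}\phi$ with $z\in G(A_\tau)$ and $\bar z=1$. Then $\iota=\phi$. Fix a norm on $\Y_\R$ and the dual norm on $\X_\R$.

We claim that for some $\epsilon>0$, every entry of $z$ that shifts weights by $\theta$ has $\val_\nu\ge\epsilon\|\theta\|$. Extend $\val_\nu$ to a field with value group $\R$. For $\eta\in\Y_\R$ choose a point $h$ of $H$ over this field with $\val\mu(h)=\mu(\eta)$ for all $\mu\in\X$. Passing from $z$ to $h^{-1}zh$ lowers the valuation of such an entry by $\theta(\eta)$. As $\omega$ runs over finitely many generators of $\X_+$, the vectors $zv_{\pm\omega}$ have finitely many nonzero entries, and those with $\theta\ne0$ have positive valuation. So there is $\epsilon>0$ such that the vectors $h^{-1}zhv_{\pm\omega}$ are integral whenever $\|\eta\|\le\epsilon$. By Lemma \ref{lem-points}(b), all entries of $h^{-1}zh$ are then integral. This proves the claim.

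Choose $w\in W$ and $\lambda\in wC$ with $\|\phi(\nu)-\lambda\|<\epsilon$. For any $\omega\in\X_+$ put $v=\dot wv_\omega$ and $m=(w\omega)\phi$. Consider $\chi^mg^{-1}v=\phi^{-1}z\phi v$. A component of weight $w\omega+\theta$ has $\theta\in-wQ_+$, so $\theta(\lambda)\le0$. If $\theta\neq0$, its valuation is at least
$$\epsilon\|\theta\|-\theta(\phi(\nu))\ \ge\ \epsilon\|\theta\|-\theta(\phi(\nu)-\lambda)\ >\ 0.$$
The component with $\theta=0$ has constant term $v$. Thus $v^{(m)}=v$. By Lemma \ref{lem-terms}, $\dot w$ is $+$adapted on $\sigma$.
\end{proof}

\begin{lemma}\label{lem-extend}
Let $\sigma_0$ be spanned by some of the rays of $\sigma$. Suppose that $\Phi$ is linear on $\sigma_0$, that it sends the other rays into $\B^+(G)$, and that some element is $+$adapted on $\sigma$. Then $\Phi$ is linear on $\sigma$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-adapted} we may assume $g=u\phi$ with $u\in U^+(K)$. Then $\Phi(\nu)(v_\omega)=\omega\phi(\nu)$. By Lemma \ref{lem-positive}, $\phi(\v_\rho)\in\T$ for the rays outside $\sigma_0$. Proposition \ref{prop-key}, applied on $\sigma_0$ with $c_+=1$, gives $c\in U^+(\k)$ with $\Phi=c\cdot\phi$ on $\sigma_0$. Replacing $g$ by $gc$, we have $\Phi=\phi$ there. For any ray $\rho$, \eqref{eq-Phi} and Lemma \ref{lem-points}(b) give
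$$\Phi(\v_\rho)=\phi(\v_\rho)\iff u\in G(R_\rho).$$

Choose a gallery $w_0=1,\ldots,w_l$, with $w_{j+1}=w_js_{i_j}$, such that the chambers $w_jC$ contain the points $\phi(\v_\rho)$ for all rays outside $\sigma_0$. Apply Lemma \ref{lem-step} at each step of the gallery. By Lemma \ref{lem-gallery} we end with $u\in U^{w_j}$ for all $j$. The conditions $u\in G(R_\rho)$ for $\rho\subset\sigma_0$ persist, because $a_0$ and $a_1\chi^{\gamma\phi}$ are sums of terms of the matrix entry $a$ of $u$.

Let $\rho$ be a ray outside $\sigma_0$, with $\lambda=\phi(\v_\rho)\in w_jC$. Since $u$ fixes $\dot w_jv_\omega$, the point $\dot w_j^{-1}\cdot\Phi(\v_\rho)$ takes the value $\omega(w_j^{-1}\lambda)$ on $v_\omega$. Lemma \ref{lem-positive} gives $\Phi(\v_\rho)=\lambda$. So $u\in G(R_\rho)$ for every ray. Hence $u\in G(A)$, and $\Phi=\phi$ on $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-local}]
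Steps 1 to 4 prove (a), and Steps 5 and 6 prove (b).

{\bf Step 1:} Suppose that all rays go to $\B^+(G)$. For any cell, \eqref{eq-type} and Lemma \ref{lem-positive} give $\phi(\v_\rho)\in\T$ for every ray of $\sigma$. So $\phi(\sigma)\subset\T$. Lemmas \ref{lem-exist} and \ref{lem-extend}, with $\sigma_0=\{0\}$, show that $\Phi$ is linear. The mirror image treats $\B^-(G)$.

{\bf Step 2:} In general let $\sigma^+$ be spanned by the rays that go to $\B^+(G)$, and $\sigma^-$ by the others. By Step 1, $\Phi$ is linear on $\sigma^-$. By Lemma \ref{lem-extend} it suffices to find a $+$adapted element. We begin with a single weight.

For $J\subset I$ let $C_J$ be the set of $\lambda\in C$ with $\alpha_i(\lambda)=0$ exactly for $i\in J$. Multiply $g$ on the left by a constant so that $\iota=\phi$ takes values in $H$. Then $\phi(\sigma^+)\subset\T$, which is the countable union of the sets $wC_J$. After a further multiplication by some $\dot w$, there is $J$ such that $O=\sigma^+\cap\phi^{-1}(C_J)$ has the same dimension as $\sigma^+$.

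Choose $\omega_0\in\X_+$ with $\omega_0(\alpha_i^\vee)=0$ exactly for $i\in J$. Lemma \ref{lem-terms}, applied to $v_{\omega_0}$, gives $v\in V^{\omega_0}$ with $\Phi(\nu)(v)=\omega_0\phi(\nu)$ on $\sigma$. Fix $\nu_0\in O$ and write $\Phi(\nu_0)=c\cdot\phi(\nu_0)$. For every weight $\mu\ne\omega_0$ of $V^{\omega_0}$, the difference $\omega_0-\mu$ involves a simple root outside $J$, so $\mu\phi(\nu_0)<\omega_0\phi(\nu_0)$. Therefore $v\in\k cv_{\omega_0}$, and
\begin{equation}\label{eq-omega}
\Phi(\nu)(cv_{\omega_0})=\omega_0\phi(\nu)\qquad(\nu\in\sigma).
\end{equation}

{\bf Step 3:} We change $c$, keeping the line $\k cv_{\omega_0}$, so that it becomes $+$adapted on $\sigma^-$. Write $\Phi=d\cdot\psi$ on $\sigma^-$, and put $\Omega=\psi(\sigma^-)\subset-\T$. Choose $d$ and $\psi$ so that $-C$ meets the relative interior of $\Omega$. By the Birkhoff decomposition we may take $c=du\dot w$ with $u\in U^-(\k)$. The function $\lambda\mapsto\ord_\lambda(u\dot wv_{\omega_0})$ is at most $w\omega_0$, equals it on $-C$, and is linear on $\Omega$ by \eqref{eq-omega}. So it equals $w\omega_0$ on $\Omega$.

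Two operations on $u$ are allowed. If $x_\gamma(\k)$ fixes $\dot wv_{\omega_0}$, we may multiply $u$ by it on the right, which changes $c$ but not the line. If $\gamma\ge0$ on $\Omega$, we may multiply $u$ by $x_\gamma(\k)$ on the left and absorb the inverse into $d$.

Follow a gallery from $-C$ whose chambers contain the generators of $\Omega$, using the mirror image of Lemma \ref{lem-gallery}. Suppose that at some step the $\gamma$-coordinate of $u$ is nonzero. If $x_\gamma(\k)$ fixes $\dot wv_{\omega_0}$, remove the coordinate on the right. Otherwise $e_\gamma^{(n)}\dot wv_{\omega_0}\ne0$ for some $n>0$, so $w\omega_0+n\gamma$ is a weight of $u\dot wv_{\omega_0}$. Then $\gamma\ge0$ on $\Omega$, and we remove the coordinate on the left. At the end $u$ fixes the generators of $\Omega$, and hence all of $\Omega$ by Lemma \ref{lem-glue}. So $\Phi(\nu)(cv_\omega)=(w\omega)\psi(\nu)$ on $\sigma^-$ for every $\omega$.

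{\bf Step 4:} We show that $c$ is $+$adapted on $\sigma$. Cover $\sigma$ by finitely many cells on which $c$ is $+$adapted. By Proposition \ref{prop-key}, on each of them we can write $\Phi=c'\cdot\phi'$ with $c'\in cU^+(\k)$. The function $\nu\mapsto\Phi(\nu)(cv_\omega)$ is concave by \eqref{eq-Phi}. It is therefore the minimum of the finitely many linear functions $\omega\phi'$.

By \eqref{eq-omega}, $\omega_0\phi'=\omega_0\phi$. By \eqref{eq-type} and Lemma \ref{lem-positive}, $\phi'(\nu)\in W\phi(\nu)$ for $\nu\in O$. If $\lambda\in C_J$ and $w\lambda\ne\lambda$, then $\lambda-w\lambda$ is a nonnegative combination of simple coroots that involves one outside $J$. So $\omega_0(w\lambda)<\omega_0(\lambda)$. It follows that $\phi'=\phi$ on $O$, and hence on $\sigma^+$. By Step 3, one of the functions $\omega\phi'$ is the smallest throughout $\sigma^-$. It is then the smallest throughout $\sigma=\sigma^++\sigma^-$. This proves (a).

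{\bf Step 5:} Let the Cartan matrix be indecomposable. In finite type $\T=\Y_\R$, and Step 1 applies. In affine type let $\delta$ be the null root. Then $\T\supset\{\delta>0\}$ \cite[Proposition 5.8]{Kac}, so the closure of $\T$ contains $\{\delta\ge0\}$. As $V^\delta$ is a line, \eqref{eq-iota} shows that $l=\delta\phi\in M$ is the same for all cells.

If $l=0$, or if $l$ takes both signs on $\sigma$, then Lemma \ref{lem-exist} and its mirror image give adapted elements of both signs. Proposition \ref{prop-key} then applies. Otherwise we may assume that $l\ge0$ on $\sigma$. Lemma \ref{lem-exist} gives a $+$adapted element. On the face $\sigma_0=\sigma\cap\ker l$ the map $\Phi$ is linear, by the case $l=0$. The other rays go to $\B^+(G)$. So Lemma \ref{lem-extend} applies.

{\bf Step 6:} Let $I=\bigsqcup_jI_j$ be the decomposition into components. Let $\X_j\subset\X$ be the annihilator of the simple coroots outside $I_j$. The lattice $\X_j$, with the roots and coroots indexed by $I_j$, defines a Kac--Moody group $G_j$. Its modules are the $V^{\pm\omega}$ with $\omega\in\X_+\cap\X_j$. Restriction to them gives a homomorphism $G\to G_j$ that kills the root subgroups of the other components.

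By Step 5 the induced $G_j$-bundle is equivariantly trivial. So there is a product $c_j$ of root elements of the $j$-th component such that $\val_\nu(gc_jv_{\pm\omega})$ is linear in $\nu$ for $\omega\in\X_+\cap\X_j$. Every dominant weight has a multiple that is a sum of such weights. By additivity, $\prod_jc_j$ is adapted for both signs, and Proposition \ref{prop-key} applies.
\end{proof}

\section{Groups of indefinite type}\label{sec-indefinite}
Finally, suppose that the Cartan matrix has an indefinite component. The following result completes the proof of Theorem \ref{th-3}.

\begin{theorem}\label{th-counter}
For some $d$, the trivial principal $G$-bundle on $\mathbb{A}^d$ has a toric structure that is not equivariantly trivial.
\end{theorem}

\begin{lemma}\label{lem-pair}
There are positive real roots $\alpha,\beta$ such that $\alpha(\beta^\vee)=\beta(\alpha^\vee)=-r\le-3$ and $\beta-\alpha$ is not a root. For such a pair, the convex cone
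$$Z=\{a\alpha+b\beta\mid a,b>0,\ a^2+b^2<rab\}$$
contains no real root.
\end{lemma}
\begin{proof}
For real roots $\gamma,\gamma'$, the numbers $\gamma(\gamma'^\vee)$ and $\gamma'(\gamma^\vee)$ have the same sign. To recall why, suppose $\gamma'(\gamma^\vee)>0\ge\gamma(\gamma'^\vee)$. We may take $\gamma'=\alpha_i$, and $\gamma>0$ after replacing $\gamma$ by $-s_i\gamma$ if necessary. Then $s_\gamma\alpha_i$ is a negative root with a positive coroot, which is impossible.

Work in an indefinite component. By \cite[Theorem 4.3]{Kac}, some $\theta\in Q_+$ is negative on all its simple coroots, and no nonzero element of $Q_+$ vanishes on all of them. Note that $W\theta\subset\theta+Q_+$. Suppose that the numbers $\gamma(\alpha_i^\vee)$ were bounded as $\gamma$ runs over the real roots. Then $W\theta$ would be finite modulo the annihilator of the coroots. A sum of representatives would be a nonzero element of $Q_+$ vanishing on all simple coroots, a contradiction.

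So there are a positive real root $\alpha$ and an index $i$ with $\alpha(\alpha_i^\vee)\le-5$. Put $\beta=s_i\alpha$. Then
$$\alpha(\beta^\vee)=\beta(\alpha^\vee)=2-\alpha(\alpha_i^\vee)\,\alpha_i(\alpha^\vee)\le-3.$$
The difference $\beta-\alpha$ is a multiple of $\alpha_i$ by at least $5$, so it is not a root.

The reflections $s_\alpha,s_\beta$ preserve $a^2+b^2-rab$ and the cone $Z$. If $Z$ contains real roots, let $\gamma$ be one of least height. Then $\gamma(\alpha^\vee),\gamma(\beta^\vee)\le0$. Hence $\alpha(\gamma^\vee),\beta(\gamma^\vee)\le0$, contradicting $\gamma(\gamma^\vee)=2$.
\end{proof}

Fix such a pair. As $\alpha-\beta$ is not a root, $e_\alpha$ commutes with $e_{-\beta}$. So $x_\alpha$ commutes with $x_{-\beta}$ by (K3).

\begin{lemma}\label{lem-conj}
Let $R$ be a valuation ring with fraction field $K$. If $b\in K$ and $a,\,ab^r\in R$, then $x_\beta(b)x_\alpha(a)x_\beta(-b)\in G(R)$. The same holds with $\alpha$ and $\beta$ exchanged.
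\end{lemma}
\begin{proof}
We may assume $b\notin R$. The identity
$$\begin{pmatrix}1&b\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\-1&b^{-1}\end{pmatrix}\begin{pmatrix}b^{-1}&0\\0&b\end{pmatrix}\begin{pmatrix}1&0\\b^{-1}&1\end{pmatrix}$$
shows that $x_\beta(b)\in e\,\beta^\vee(b^{-1})\,x_{-\beta}(K)$ with $e\in G(R)$. The conjugate is therefore $e\,x_\alpha(ab^r)\,e^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-counter}]
{\bf Step 1:} We write down a gauge. Put $n=r^2-2$, so that $n\ge2r$. Put
$$\lambda_1=-\alpha^\vee-r\beta^\vee,\qquad\lambda_2=-r\alpha^\vee-\beta^\vee.$$
Choose $\lambda_3,\ldots,\lambda_d\in\Y$ that generate the vector space $\ker\alpha\cap\ker\beta$ as a cone. Give $\mathbb{A}^d$ the coordinates $y,z,y_3,\ldots,y_d$, and let $\phi=\lambda_1(y)\lambda_2(z)\prod_{j\ge3}\lambda_j(y_j)$. Then
$$p:=\chi^{\alpha\phi}=y^nz^{-r},\qquad q:=\chi^{\beta\phi}=y^{-r}z^n.$$
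With $F=y^r+z^r$, define
$$f_1=\frac{z^{n+r}}{y^rF},\qquad f_2=\frac{F^r}{y^2z^r},\qquad f_3=\frac{y^{2r}z^{n-2r}}{F},\qquad f_4=\frac{y^{r^2}-F^r}{y^2z^r}.$$
These satisfy
$$f_2+f_4=p,\qquad q-f_1=\frac{z^n}{F},\qquad f_1+f_3=q-z^{n-2r}(z^r-y^r),\qquad y^2f_4\in\k[y,z].$$
We put
$$u=x_\alpha(f_4)\,x_\beta(f_3)\,x_\alpha(f_2)\,x_\beta(f_1),\qquad g=u\phi.$$

{\bf Step 2:} We find the poles of $u$. Let $R$ be the local ring of a prime divisor of $\mathbb{A}^d$. If the divisor is not in $\{yzF=0\}$, all $f_j$ lie in $R$. Along a component of $\{F=0\}$, along $\{y=0\}$ and along $\{z=0\}$ we use, respectively,
\begin{align*}
u&=x_\alpha(f_4)\,\big[x_\beta(f_3)x_\alpha(f_2)x_\beta(-f_3)\big]\,x_\beta(f_1+f_3),\\
u\,x_\beta(-q)&=\big[x_\alpha(f_4)x_\beta(f_3)x_\alpha(-f_4)\big]\,x_\alpha(p)\,x_\beta(f_1-q),\\
u\,x_\alpha(-p)&=x_\alpha(f_4)\,x_\beta(f_3)\,\big[x_\alpha(f_2)x_\beta(f_1)x_\alpha(-f_2)\big]\,x_\alpha(-f_4).
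\end{align*}
In each line the factors outside the brackets lie in $G(R)$. So do the brackets, by Lemma \ref{lem-conj}. Indeed, $f_2$ and $f_2f_3^r$ are regular along $F=0$. The functions $f_3$ and $f_3f_4^r$ are regular along $y=0$. The functions $f_1$ and $f_1f_2^r$ have orders $n+r$ and $r-2$ along $z=0$.

Thus $g\in G(\k[T])$. Along the $j$-th coordinate hyperplane we have $g\in G(R)\phi c_j$, where $c_1=x_\beta(1)$, $c_2=x_\alpha(1)$ and $c_j=1$ for $j\ge3$. It follows that the cocycle $g(tx)g(x)^{-1}$ is regular in codimension one on $T\times\mathbb{A}^d$, and hence everywhere. It makes the trivial bundle a framed toric bundle with gauge $g$. The map $\Phi$ of this bundle sends the $j$-th basis vector to $c_j^{-1}\cdot\lambda_j$.

{\bf Step 3:} Suppose that this bundle is equivariantly trivial. Since $u\in U^+$, the identity is $+$adapted, with $\Phi(\nu)(v_\omega)=\omega\phi(\nu)$. By Proposition \ref{prop-key}, $\Phi=c^{-1}\cdot\phi$ for some $c\in U^+(\k)$. So $cc_j^{-1}$ fixes $\lambda_j$ for every $j$.

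Let $\omega$ be regular dominant, and let $\Delta$ be the convex hull of the weights of $cv_{-\omega}$. The conditions for $j\ge3$ show that $\Delta$ lies in the plane $-\omega+\R\alpha+\R\beta$. Put
$$\mu_1=-\omega+\omega(\beta^\vee)\beta,\qquad\mu_2=-\omega+\omega(\alpha^\vee)\alpha.$$
The weights of $c_1v_{-\omega}$ lie on the segment $[-\omega,\mu_1]$ and include $\mu_1$. The element $cc_1^{-1}\in U^+(\k)$ shifts weights only by elements that are nonnegative on $\lambda_1$, whereas $\beta(\lambda_1)<0$. So $\mu_1$ is a weight of $cv_{-\omega}$, and it minimizes $\lambda_1$ on $\Delta$. In the same way $\mu_2\in\Delta$ minimizes $\lambda_2$. As $-\omega\in\Delta$ too, $\Delta$ is a polygon.

{\bf Step 4:} In the plane $\R\alpha+\R\beta$, the kernels of $\lambda_1$ and $\lambda_2$ are spanned by $r\alpha+n\beta$ and $n\alpha+r\beta$. Both vectors lie in $Z$, because $r^2+n^2-r^2n=4-r^2<0$. The kernel of any $\lambda$ on the segment $[\lambda_1,-\lambda_2]$ is spanned by a convex combination of them. By Lemmas \ref{lem-polytope} and \ref{lem-pair}, no such $\lambda$ is constant on an edge of $\Delta$. So the vertices where $\lambda$ is least and greatest do not change along the segment, and they are $\mu_1$ and $\mu_2$. This applies in particular to the midpoint, whose kernel is spanned by $\eta=\alpha+\beta$.

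Consider the arc of the boundary of $\Delta$ from $\mu_1$ to $\mu_2$ that faces the direction $\eta$. Suppose that it has another vertex $\mu$. Then $\mu-\epsilon\eta\in\Delta$ for small $\epsilon>0$. By Lemma \ref{lem-polytope}, $\mu=-w\omega$ for some $w\in W$, and all weights of $V^{-\omega}$ lie in $\mu+wQ_+$. So $-w^{-1}\eta\in Q_+$. But $\eta$ is a root because $\beta(\alpha^\vee)<0$, and it is imaginary because it lies in $Z$. The positive imaginary roots are $W$-stable \cite[Proposition 5.2]{Kac}, so this is impossible.

Therefore $[\mu_1,\mu_2]$ is an edge of $\Delta$. By Lemma \ref{lem-polytope}, the vector $\omega(\beta^\vee)\beta-\omega(\alpha^\vee)\alpha$ is parallel to an element of a finite set that does not depend on $\omega$. But $\alpha^\vee$ and $\beta^\vee$ are linearly independent, so this vector takes infinitely many directions as $\omega$ varies. This contradiction proves the theorem.
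\end{proof}

\end{document}
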